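\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{sp}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\charr}{{\rm char\,}}
\newcommand{\TP}{{\rm TrPic}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Kb}{\mathcal{K}^{\rm b}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ww}{\mathbf{w}_0}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
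\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newenvironment{Proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}

\numberwithin{equation}{section}

\begin{document}
\title{On derived Picard groups of representation-finite self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kk$ be an algebraically closed field of any characteristic. We
compute the derived Picard group of every connected
representation-finite self-injective $\kk$-algebra, standard or not. It
is the direct product of an explicit solvable algebraic group and a
discrete group. The discrete factor is a quotient of the centralizer of
one element in an extended Artin group, and we present it in terms of an
Artin group of finite type. The result covers the tree classes $E_6$,
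$E_7$, $E_8$, the M\"obius algebras and the algebras of tree class $D$
with arbitrary frequency and torsion.
\end{abstract}

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed
field $\kk$. The standard autoequivalences of its derived category,
taken modulo natural isomorphism, form the derived Picard group $\TP(A)$
of \cite{RZ,Yek}. Suppose that $A$ is self-injective,
representation-finite, connected and not simple. By a theorem of
Asashiba \cite{As2}, the derived equivalence class of $A$ is determined
by its type $(\Delta,f,t)$, which consists of a Dynkin diagram, a
frequency and a torsion order. The only exception is the type
$(D_{3m},1/3,1)$ in characteristic 2, which contains a second,
nonstandard class. Volkov and Zvonareva \cite{VZ1} used orbit categories
and the symmetric case \cite{Zv} to find generators of $\TP(A)$ for
Nakayama algebras, that is, for the types $(A_n,f,1)$. They found the
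relations in \cite{VZ2}. Volkov \cite{Vol} computed the group for the
types $(D_4,s,3)$. Nordskova \cite{Nor} computed it for the types
$(D_n,1,1)$ and proposed the symmetric algebras of type $E$ as the next
problem. As far as we know, all other types have remained open.

We compute $\TP(A)$ in all cases. A standard algebra is an orbit
category $\AAA/\la g\ra$, and the group $\GG=\TP(\AAA)$ depends only on
$\Delta$. We prove that $\GG$ is generated by the Artin group
$\BB(\Delta)$, the automorphisms of $\ZZ\Delta$ and the shift, with one
relation besides the obvious ones (Theorem \ref{cover}). Our main result
(Theorem \ref{main}) says that
$$
\TP(A)\cong \sP\times C_{\GG}(g)/\la g\ra.
$$
Here $\sP$ is an explicit connected group of outer automorphisms, equal
to $\kk^*$ whenever $f\ge1$. The second factor is listed for every type
in Theorem \ref{table}. For a nonstandard algebra the second factor is
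the same as for the standard algebra of the same type, and
$\sP\cong(\kk^2,+)$. For example, for the types $(E_8,s,1)$ and
$(E_6,s,2)$ we obtain
$$
\kk^*\times\frac{\BB(E_8)\times C_s\times C_\infty}{\la\ww r^{15}[-29]\ra}
\quad\mbox{and}\quad
\kk^*\times\frac{\BB(F_4)\times C_{2s}\times C_\infty}{\la\ww r^{6+s}[-11]\ra},
$$
where $\ww$ is the Garside element and $r$, $[1]$ generate the cyclic
factors.

Several ideas come from earlier work. The maps $\Phi$ and $\Psi$ are
graded versions of those in \cite{VZ1}. The transport of gradings along
derived equivalences goes back to \cite{HS,Rou}. Lemma \ref{width}
adapts to our setting the reduction of objects to a heart in
2-Calabi--Yau categories \cite{HW,BDL} (see also \cite{MY}), and it uses
descents as in \cite{BT}. Tilting complexes over two algebras were
compared through a common lift in \cite{Eis}. We rely on the
faithfulness theorem of Nordskova and Volkov \cite{NV} and on the
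description of roots of the full twist due to Bessis \cite{Bes}.

\section{Representatives of the derived equivalence classes}

Algebras are assumed to be basic, connected and different from $\kk$.
Paths are composed from right to left, and $C_l$ is the cyclic group of
order $l$. For an algebra or a $\kk$-linear category $\AAA$, let
$\Kb\AAA$ be the bounded homotopy category of finitely generated
projective modules, and put $P_x=\AAA(-,x)$. Let
$\Pic_0(\AAA)\subset\TP(\AAA)$ consist of the elements that fix every
$P_x$ up to isomorphism. A standard equivalence is determined by its
restriction to the representable modules (\cite{Kel1}, \cite[Section
3]{VZ1}). So the elements of $\Pic_0(\AAA)$ are given by automorphisms
that fix the objects, or the chosen primitive idempotents.

For a self-injective algebra the Nakayama functor $\nu$ is a Serre
functor on $\Kb A$, and it is central in $\TP(A)$ \cite[Proposition
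5.2]{Ric1}. An algebra derived equivalent to a representation-finite
symmetric algebra is again of this kind \cite{Ric1}. The quiver of a
representation-finite algebra $E$ has no multiple arrows, and
$eEe\cong\kk[y]/(y^l)$ for each primitive idempotent $e$.

Let $\Delta$ be a simply laced Dynkin diagram with Weyl group $W$,
longest element $w_0$ and Coxeter number $h$. Let $\iota\in\Aut\Delta$
be induced by $-w_0$. Choose $o_i\in\{0,1\}$ for the vertices $i$ of
$\Delta$ so that adjacent vertices get different values.

\begin{Def}{\rm
The quiver $\ZZ\Delta$ has vertices $(i,n)$ with $n\equiv o_i\pmod 2$,
and arrows $(i,n)\to(j,n+1)$ for adjacent $i,j$. Let $N$ be the group of
permutations of its vertices of the form $(i,n)\mapsto(\phi i,n+a)$ with
$\phi\in\Aut\Delta$, $a\in\ZZ$. It contains the central elements
$$\nu(i,n)=(i,n+2),\qquad \kappa(i,n)=(\iota i,n+h).$$
The category $\Lambda$ has the vertices of $\ZZ\Delta$ as objects. We
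put $\Lambda(x,y)=\kk$ if $y=x$, $y=\nu x$ or there is an arrow
$x\to y$, and $\Lambda(x,y)=0$ otherwise. The composition of two basis
morphisms is the basis morphism whenever the corresponding space is
nonzero.}
\end{Def}

The group $N$ acts on $\Lambda$, and $\nu$ induces the Nakayama functor.
We consider three families of pairs $(\AAA,g)$. In all of them $s\ge1$.

\begin{itemize}
\item[(I)] $\AAA=\Lambda$ and $g=\nu^s\phi$. Here $\phi\in\Aut\Delta$
has order $t$ and a fixed vertex, and $\phi(i,n)=(\phi i,n)$. The type
is $(\Delta,s,t)$.
\item[(II)] Let $m\ge1$, $d\ge2$ and $\gcd(s,d)=1$. The category $\AAA$
has objects $i\in\ZZ$ and arrows $i\to i+1$, and the paths of length
$dm+1$ are zero. We put $r(i)=i+m$ and $g=r^s$. The type is
$(A_{dm},s/d,1)$.
\item[(III)] Let $m\ge2$, $d=3$ and $3\nmid s$. The category $\AAA$ has
objects $(x,j)$ with $1\le x\le m$, $j\in\ZZ$. Its arrows are
$\beta:(1,j)\to(1,j+1)$, $\alpha_x:(x,j)\to(x+1,j)$ for $x<m$, and
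$\alpha_m:(m,j)\to(1,j+2)$. The relations are
\begin{equation}\label{rel}
\alpha_m\cdots\alpha_1=\beta^2+\eps\beta^3,\quad
\alpha_1\alpha_m=\beta^4=0,\quad
\alpha_x\cdots\alpha_1\beta\alpha_m\cdots\alpha_x=0
\end{equation}
for all $x$, with $\eps=0$. We put $r(x,j)=(x,j+1)$ and $g=r^s$. The
type is $(D_{3m},s/3,1)$.
\end{itemize}

In (II) and (III) we have $\nu=r^d$. Let $R_0$ be the algebra
$\AAA/\la g\ra$ from (III) with $s=1$. If $\charr\kk=2$, let $R_1$ be
the algebra with the same quiver and the relations \eqref{rel} with
$\eps=1$. The substitution $\alpha_1\mapsto\alpha_1(1+\beta)$ gives the
usual presentation of the nonstandard algebra. Both $R_0$ and $R_1$ are
symmetric. Their common Cartan matrix has entries $c_{11}=4$,
$c_{1x}=c_{x1}=c_{xx}=2$ and $c_{xy}=1$, where $x\ne y$ and $x,y>1$.

\begin{theorem}[Asashiba \cite{As1,As2,As3}]\label{class}
Every representation-finite self-injective algebra is derived equivalent
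to an algebra $\AAA/\la g\ra$ from {\rm(I)--(III)} or, if
$\charr\kk=2$, to an algebra $R_1$. The algebras $R_0$ and $R_1$ are not
derived equivalent. Each $\AAA$ is the repetitive category of an algebra
derived equivalent to a path algebra of type $\Delta$, and hence $\AAA$
is derived equivalent to $\Lambda$.
\end{theorem}

Asashiba's list uses other orientations in (I). This does not change the
type, since on the stable Auslander--Reiten quiver of $\Lambda$ the
functor $\nu$ acts as $\tau^{1-h}$, and $\phi$ acts with order $t$ and
with a fixed point.

\begin{Lemma}\label{simply}
Let $\AAA$ be as in {\rm(I)--(III)}. Give its arrows weights in an
abelian group so that parallel nonzero paths have equal total weight.
Then there is a function $\chi$ on objects such that each arrow $x\to y$
has weight $\chi(y)-\chi(x)$. In particular, $\Pic_0(\AAA)=1$, so an
element of $\TP(\AAA)$ is determined by its action on the objects $P_x$.
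\end{Lemma}
\begin{Proof}
In (I) define $\chi$ on the tree spanned by the vertices with
$n\in\{0,1\}$. Extend it by requiring $\chi(\nu x)-\chi(x)$ to be the
weight of the paths from $x$ to $\nu x$. The formula for all arrows
follows by induction on $n$, upwards and downwards. In (II) the quiver
is a tree. In (III) define $\chi$ on the tree formed by the arrows other
than $\alpha_m$, and use the first relation. Finally, the morphism
spaces of $\AAA$ have dimension at most one. So an automorphism fixing
the objects rescales the arrows, and we apply the first assertion to the
group $\kk^*$.
\end{Proof}

\section{The derived Picard group of $\Lambda$}

In this section $\KK=\Kb\Lambda$ and $\GG=\TP(\Lambda)$. The algebra
$Z=\Lambda/\la\nu\ra$ is the trivial extension of the path algebra of
$\Delta$ with alternating orientation. The cone of the multiplication
$Ze_i\ot e_iZ\to Z$ is a graded two-sided tilting complex, the spherical
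twist of \cite{RZ,ST}. So it defines an element $\sigma_i\in\GG$. We
write $\sigma_i$ also for the generators of the Artin group
$\BB(\Delta)$. For $w\in W$ let $\sigma_w$ be its positive lift, and put
$\ww=\sigma_{w_0}$. The group $N$ acts on $\BB(\Delta)$ through
$\Aut\Delta$.

\begin{theorem}\label{cover}
The twists, the group $N$ and the shift define an isomorphism
$$
\big((\BB(\Delta)\rtimes N)\times C_\infty\big)/\la\ww\kappa[1-h]\ra\cong\GG.
$$
\end{theorem}

Note that $\ww\kappa$ is central in $\BB(\Delta)\rtimes N$.

\begin{Def}{\rm
An {\it atom} is an object $P_{i,n}[p]$ of $\KK$. Its {\it colour} is
$i$ and its {\it level} is $n+p$. We regard the indecomposable summands
of the terms of a complex as atoms. The subcategory $\KK_{\ge a}$
(respectively $\KK_{\le b}$) consists of the objects whose minimal
complex contains only atoms of level $\ge a$ (respectively $\le b$).}
\end{Def}

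By construction there are triangles
\begin{equation}\label{twist}
\bigoplus_S\Hom(S,X)\ot S\to X\to\sigma_iX\to,
\end{equation}
where $S$ runs over the atoms of colour $i$. They give
$\sigma_iP_{i,n}=P_{i,n-2}[1]$. For $j$ adjacent to $i$ they give
\begin{equation}\label{adj}
\sigma_iP_{j,n}=(P_{i,n-1}\to P_{j,n}),\qquad
\sigma_i^{-1}P_{j,n}=(P_{j,n}\to P_{i,n+1}),
\end{equation}
with $P_{j,n}$ in degree 0. Atoms of the other colours are fixed by
$\sigma_i$.

By \eqref{twist} and Lemma \ref{simply}, $F\sigma_iF^{-1}=\sigma_j$
whenever $F\in\GG$ maps the set of atoms of colour $i$ onto the set of
atoms of colour $j$. For adjacent $i,j$ the formulas \eqref{adj} give
$\sigma_i\sigma_jP_{i,n}=P_{j,n-1}[1]$. Hence the braid relations hold,
and we have a homomorphism
$(\BB(\Delta)\rtimes N)\times C_\infty\to\GG$.

A nonzero morphism between atoms is an isomorphism or raises the level.
So the differential of a minimal complex does not lower the level. If
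$b$ is the largest level in a minimal complex $X$, then an atom of level
$b$ in the highest possible degree is a subcomplex. Its inclusion is not
null homotopic, because null homotopic maps between minimal complexes
are radical. Together with the dual argument this shows that
\begin{equation}\label{test}
\begin{array}{l}
X\in\KK_{\le b}\iff\Hom(S,X)=0\mbox{ for all atoms $S$ of level $>b$},\\
X\in\KK_{\ge a}\iff\Hom(X,S)=0\mbox{ for all atoms $S$ of level $<a$}.
\end{array}
\end{equation}
In particular, these subcategories are closed under extensions. Since
the atoms of level $\ge a$ form a subcomplex, $\KK_{\ge0}$ and
$\KK_{\le0}$ form a $t$-structure. The number of atoms is additive on
short exact sequences in its heart, so the simple objects of the heart
are the atoms of level 0.

Put $\omega=\nu[-2]$. The atoms of a given colour and level form one
$\omega$-orbit. Put $X_0=\bigoplus_iP_{i,o_i}[-o_i]$. Every $F\in\GG$
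commutes with the Serre functor, so $X=FX_0$ satisfies
\begin{equation}\label{neg}
\Hom(X,\omega^cX[-l])=0\quad\mbox{for all $c\in\ZZ$ and $l>0$}.
\end{equation}

\begin{Lemma}\label{width}
Let $F\in\GG$ and $a<b$, and suppose that $X=FX_0$ lies in
$\KK_{\ge a}\cap\KK_{\le b}$. Then
$\sigma_wX\in\KK_{\ge a}\cap\KK_{\le b-1}$ for some $w\in W$.
\end{Lemma}
\begin{Proof}
For an atom $S$, the complex $\sigma_i^{-1}S$ contains no atom of
smaller level than $S$. So $\sigma_i$ preserves $\KK_{\le b}$ by
\eqref{test}. Choose $w$ of maximal length such that $Y=\sigma_wX$ lies
in $\KK_{\ge a}$. Then $Y\in\KK_{\le b}$. Suppose that there is a
nonzero morphism $S\to Y$, where $S$ is an atom of level $b$ and colour
$i$.

If $s_iw$ is shorter than $w$, then $Y=\sigma_iY'$ with
$Y'\in\KK_{\le b}$. As $\sigma_i^{-1}S$ is an atom of level $b+1$, we
get $\Hom(S,Y)=0$. So $s_iw$ is longer than $w$, and
$\sigma_iY\notin\KK_{\ge a}$. By \eqref{twist} there is an atom $S'$ of
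colour $i$ and level $\le a-2$ with $\Hom(S',Y)\ne0$. Serre duality
gives a nonzero morphism $Y\to\nu S'$. Hence $\nu S'$ has level exactly
$a$, and $\nu S'=\omega^cS[a-b]$ for some $c$.

Take $Y$ minimal. Since $a$ and $b$ bound the levels in $Y$, the map
$Y\to\nu S'$ is split surjective and the map $S\to Y$ is split injective
in the relevant degree. So the composition
$$Y\to\omega^cS[a-b]\to\omega^cY[a-b]$$
is not radical, and it is nonzero in $\KK$. This contradicts \eqref{neg}
for $Y$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{cover}]
Suppose first that $FX_0$ is concentrated in level 0. Then $F$ preserves
$\KK_{\ge0}$ and $\KK_{\le0}$, so it permutes the simple objects of the
heart. Thus $FP_x\cong P_{\psi x}[p_x]$ for a permutation $\psi$. If
$\Lambda(x,y)\ne0$, then $p_x=p_y$, so $p_x$ is constant. The
permutation $\psi$ commutes with $\nu$ and preserves the relation
$\Lambda(x,y)\ne0$, so $\psi\in N$. By Lemma \ref{simply},
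$F\in N\times C_\infty$. An arbitrary $F$ is reduced to this case by
repeated use of Lemma \ref{width} and a shift. So our homomorphism is
surjective.

Next apply Lemma \ref{width} to $X_0$ with $a=-1$, $b=0$. We get $w$
such that $\sigma_w$ lies in $N\times C_\infty$ and lowers all levels by
one. The group $K_0(\KK)$ is free over $\ZZ[\nu^{\pm1}]$. Its quotient
by $\nu-1$ is the root lattice: the atoms of level 0 give the simple
roots, and $\sigma_i$ acts as $s_i$. Since $w$ sends simple roots to
negatives of simple roots, $w=w_0$. So
$\ww P_{i,n}=P_{\iota i,n-q}[q-1]$ for some $q$, and
$\ww^2=\nu^{-q}[2q-2]$. On $K_0(\KK)$ we have $\det\sigma_i=-\nu^{-1}$,
and $\ww^2$ has length $h|\Delta|$. Comparing determinants gives $q=h$.
Thus $\ww\kappa[1-h]=1$ in $\GG$.

Finally, let $\mathbf b\in\BB(\Delta)$ have its image in
$N\times C_\infty$. Its image in $\TP(Z)$ is then a shifted automorphism
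of $Z$, so it permutes the twists by conjugation. The homomorphism
$\BB(\Delta)\to\TP(Z)$ is injective by \cite{NV}. Hence $\mathbf b$
permutes the generators of $\BB(\Delta)$ by conjugation. Such an element
is a power of $\ww$ \cite[Section 7]{BS}. Since $N\times C_\infty$
embeds in $\GG$, there are no further relations.
\end{Proof}

\section{Gradings and the maps $\Phi$ and $\Psi$}

Let $A=\AAA/\la g\ra$ be as in (I)--(III). By Theorem \ref{class} we may
identify $\TP(\AAA)$ with $\GG$. This identification respects the shift
and, by Lemma \ref{simply}, the Serre functor $\nu$.

Choose representatives of the $g$-orbits of objects. Then $A$ is graded
by $A_l=\bigoplus_{x,y}\AAA(x,g^ly)$. Graded $A$-modules are the same as
$\AAA$-modules, and $g$ shifts the grading. Let $\TP^{\rm gr}(A)$ be the
group of graded two-sided tilting complexes, modulo isomorphism in the
derived category of graded bimodules. The action on graded modules and
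the forgetful functor give homomorphisms
$$
\Phi:\TP^{\rm gr}(A)\to C_\GG(g),\qquad\Psi:\TP^{\rm gr}(A)\to\TP(A).
$$

For a graded tilting complex $T$, every isomorphism of graded algebras
$A\to\End_A(T)$ is induced by an element of $\TP^{\rm gr}(A)$. Indeed,
Keller's construction \cite{Kel2} produces the bimodule complex
$A\ot^{\bf L}_{E}T$, where $E$ is the truncation in degrees $\le0$ of
the dg endomorphism algebra of $T$, and this construction respects
gradings.

The next lemma is known (compare \cite{HS,Rou}). We include the short
proof.

\begin{Lemma}\label{rigid}
Let $E$ be an algebra and let $T\in\Kb E$ satisfy $\Hom(T,T[1])=0$. A
connected algebraic group of automorphisms of $E$ that fixes the chosen
primitive idempotents preserves the isomorphism class of $T$. If $E$ is
$\ZZ$-graded with these idempotents in degree $0$, then $T$ admits a
grading.
\end{Lemma}
\begin{Proof}
Write the terms $T^c$ as sums of modules $e_xE$, and consider the
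variety of all differentials on these terms. The group
$L=\prod_c\Aut_E(T^c)$ acts on it. Tangent vectors at $d_T$ are chain
maps $T\to T[1]$. They are null homotopic, hence tangent to the orbit,
so the orbit is open. A connected group of automorphisms permutes the
open $L$-orbits and therefore preserves each of them.

Apply this to the group $\kk^*$ that defines the grading. The stabilizer
of $d_T$ in $L\rtimes\kk^*$ maps onto $\kk^*$. So it contains a
one-parameter subgroup lying over $\lambda\mapsto\lambda^q$ for some
$q>0$. This grades $T$ by $\frac1q\ZZ$. Split $T$ according to the
cosets of $\ZZ$ and shift the summands.
\end{Proof}

Let $\sH$ be the group of automorphisms of $A$ that fix all $e_x$, and
let $\sT\subset\sH$ be the subgroup that rescales the arrows. By
inspection, a nonzero path of length $>1$ parallel to an arrow of $A$
has greater degree than this arrow. So $\sH=\sT\ltimes\sU$, where the
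unipotent group $\sU$ changes each arrow by terms of greater degree.

By Lemma \ref{simply}, $\sT$ is generated by conjugations with the
elements $\sum\lambda_xe_x$ and by the automorphisms $\lambda^{\deg}$,
$\lambda\in\kk^*$. Hence $\sT$ is a torus. Conjugation by
$\lambda^{\deg}$ contracts $\sU$ to the identity. So $\sH$ is connected
and $\sT$ is a maximal torus of it. The quiver of $A$ has a closed walk
of degree one, so the automorphisms $\lambda^{\deg}$ form a subgroup
$\kk^*\subset\Pic_0(A)$. This subgroup commutes with $\Im\Psi$. If
$\sU=1$, then $\Pic_0(A)=\kk^*$.

\begin{theorem}\label{descent}
The subgroup $\Pic_0(A)$ is normal, $\TP(A)=\Im\Psi\cdot\Pic_0(A)$, and
$\Phi$ is surjective. The maps $\Phi$ and $\Psi$ induce an isomorphism
$$\TP(A)/\Pic_0(A)\cong C_\GG(g)/\la g\ra.$$
\end{theorem}
\begin{Proof}
Let $F\in\TP(A)$, $T_x=F(e_xA)$ and $T=\bigoplus T_x$. By Lemma
\ref{rigid} the group $\sH$ fixes each $T_x$ up to isomorphism. This
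proves normality.

Choose gradings on the $T_x$. They induce a second grading $\deg'$ on
$A\cong\End_A(T)$, that is, a one-parameter subgroup of $\sH$. Maximal
tori are conjugate. So after multiplying $F$ by an element of $\sH$ we
may assume that the arrows are homogeneous for $\deg'$. Apply Lemma
\ref{simply} to the weights $\deg'$. They are $g$-invariant, so
$\chi(gx)-\chi(x)$ is a constant $c$. After shifting the gradings of the
$T_x$ we get $\deg'=c\deg$.

We claim that $c=1$. Choose $a,b>0$ with $\nu^a=g^b$, and let
$x\mapsto x'$ be the Nakayama permutation of $A$. Indecomposable graded
complexes that are isomorphic without the grading differ by a power of
$g$. So $\nu T_x\cong g^{n_x}T_{x'}$ for some $n_x$. By Serre duality,
$n_x$ is the degree of the socle of the $\End_A(T)$-module
$\Hom_A(T_x,T)$. Since $\nu^aT_x\cong g^bT_x$, the sum
$n_x+n_{x'}+\cdots$ of $a$ consecutive terms equals $b$. The same holds
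for $A$ in place of $T$. Hence $cb=b$. Thus $A\to\End_A(T)$ preserves
degrees, and $F\in\Im\Psi\cdot\Pic_0(A)$.

Now let $F\in C_\GG(g)$. An isomorphism $Fg\cong gF$ and its powers make
$A\to\bigoplus_l\Hom(FA,g^lFA)$ an isomorphism of graded algebras. So
there is $X\in\TP^{\rm gr}(A)$ that acts on all $P_x$ as $F$ does. By
Lemma \ref{simply}, $\Phi(X)=F$.

It remains to show that $\Psi(X)\in\Pic_0(A)$ if and only if
$\Phi(X)\in\la g\ra$. One direction is clear. If $\Psi(X)\in\Pic_0(A)$,
then $\Phi(X)$ is an automorphism of $\AAA$ of the form
$x\mapsto g^{n_x}x$. It takes an arrow $x\to y$ to an arrow
$g^{n_x}x\to g^{n_y}y$. Since $A$ has no multiple arrows, $n_x=n_y$. So
$\Phi(X)\in\la g\ra$.
\end{Proof}

\section{The centralizer of $g$}

Let $X$ be one of the Coxeter diagrams $B_m$, $F_4$, $G_2$, where
$\BB(B_1)=C_\infty$. Its Garside element $\ww$ is central. Put
$$
\Gamma(X,l,c,p)=\big(\BB(X)\times C_l\times C_\infty\big)/\la\ww r^c[-p]\ra,
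$$
where $r$ and $[1]$ generate $C_l$ and $C_\infty$.

\begin{theorem}\label{table}
The group $\Gamma=C_\GG(g)/\la g\ra$ is given by the following table.
$$
\begin{array}{l|l}
\mbox{type}&\Gamma\\ \hline
(\Delta,s,1)&\big((\BB(\Delta)\rtimes N/\la\nu^s\ra)\times C_\infty\big)/\la\ww\kappa[1-h]\ra\\
(A_{2q+1},s,2)&\Gamma(B_{q+1},\,2s,\,q+1+s,\,2q+1)\\
(D_n,s,2)&\Gamma(B_{n-1},\,2s,\,n-1+ns,\,2n-3)\\
(D_4,s,3)&\Gamma(G_2,\,3s,\,3,\,5)\\
(E_6,s,2)&\Gamma(F_4,\,2s,\,6+s,\,11)\\
(A_{dm},s/d,1),\ d\ge2&\Gamma(B_m,\,s,\,dm+1,\,2m)\\
(D_{3m},s/3,1)&\Gamma(B_m,\,s,\,3m-1,\,2m-1)
\end{array}
$$
\end{theorem}
\begin{Proof}
In the first row $g$ is central, and we apply Theorem \ref{cover}.

Let $g=\nu^s\phi$ with $t>1$. No nontrivial power of $\ww\kappa[1-h]$ is
a commutator in $(\BB(\Delta)\rtimes N)\times C_\infty$, because its
last component is nontrivial. So
$$
C_\GG(g)=\big(\BB(\Delta)^\phi\times\la\nu\ra\times\la\phi\ra\times C_\infty\big)/\la\ww\kappa[1-h]\ra.
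$$
The fixed subgroup $\BB(\Delta)^\phi$ is the Artin group of the folded
diagram. Its generators are the products of the $\sigma_i$ over the
$\phi$-orbits, and its Garside element is $\ww$ \cite[Section 4]{Mi}.
The group $\la\nu,\phi\ra/\la g\ra$ is cyclic of order $ts$ and
generated by $\nu$. Finally, $\kappa=\nu^{h/2}\iota$, where $\iota=1$
for $D_n$ with even $n$ and $\iota=\phi$ in the other cases. This gives
rows 2--5.

Consider now (II) and (III). Here $r^d=\nu$ and $d\mid h-1$. Put
$$\delta=r^{-h}[2(h-1)/d].$$
Then $\delta^d=\nu^{-h}[2h-2]=\ww^2$. Since $r^d$ is central and $s,h$
are prime to $d$, the elements $g$, $r$, $\delta$ have the same
centralizer.

In (II) put $\widehat\BB=\BB(\Delta)$ and $u=\ww^2\nu^h[2-2h]$. In (III)
put $\widehat\BB=\BB(\Delta)\rtimes\Aut\Delta$ and
$u=\ww\iota\nu^{h/2}[1-h]$. Theorem \ref{cover} can be rewritten as
$$\GG=\big(\widehat\BB\times\la\nu\ra\times C_\infty\big)/\la u\ra.$$
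In (II) this follows by passing to a subgroup of index two, as
$\kappa\notin\la\nu\ra$ and $\kappa^2=\nu^h$. In particular,
$\widehat\BB$ embeds in $\GG$. The group $\GG/\BB(\Delta)$ is abelian,
and its torsion subgroup has order $\gcd(h,2)$, which is prime to $d$.
So $\delta$ lies in $\BB(\Delta)$ and is a $d$-th root of the full twist
$\ww^2$.

Write $\BB(\Delta)=\pi_1(V^{\rm reg}/W)$, where $V$ is the complex
reflection representation, and put $\zeta=e^{2\pi i/d}$. We use
\cite[Theorem 12.4]{Bes}, which proves the conjecture of \cite{BDM} for
these groups. It says the following. The root $\delta$ is conjugate to
the path $\vartheta\mapsto e^{2\pi i\vartheta/d}v$, $0\le\vartheta\le1$,
where $v\in V^{\rm reg}$ and $wv=\zeta v$ for some $w\in W$. Moreover,
if $V'=V^{\rm reg}\cap\ker(w-\zeta)$, then the natural map identifies
$\pi_1(V'/C_W(w))$ with the centralizer of this root in $\BB(\Delta)$.

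In both cases we can take for $w$ a product of $m$ disjoint $d$-cycles.
Put $e=d$ in (II) and $e=6$ in (III). Then
$$V'=\{(z_1,\dots,z_m)\in\mathbb C^m\mid z_i\ne0,\ z_i^e\ne z_j^e\mbox{ for }i\ne j\}.$$
The quotient of $V'$ by the monomial group $G(e,1,m)$ is the
configuration space of $m$ points of $\mathbb C^*$. Its fundamental
group is $\BB(B_m)$, with Garside element
$z=(\vartheta\mapsto e^{2\pi i\vartheta/e}v)$.

In (II) we have $C_W(w)=G(d,1,m)$. So $C_{\widehat\BB}(\delta)=\BB(B_m)$
and
$$z=\delta=r^{-(dm+1)}[2m].$$

In (III) the group $\widehat\BB$ is the equivariant fundamental group of
$V^{\rm reg}$ for the group $\widehat W=W\rtimes\Aut\Delta$ of all
signed permutations. The centralizer $C_{\widehat W}(w)=G(6,1,m)$
contains $C_W(w)$ with index two. We get a homomorphism
$\BB(B_m)\to\widehat\BB$ that sends the central element $z^2$ to
$\delta$. It maps a subgroup of index two isomorphically onto
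$C_{\BB(\Delta)}(\delta)$, and it maps the other coset outside
$\BB(\Delta)$. So it is an isomorphism onto $C_{\widehat\BB}(\delta)$.
The half turn $z^3$ equals $\ww\iota$. Hence
$$z=\ww\iota\,\delta^{-1}=r^{-(3m-1)}[2m-1].$$

In both cases $u$ lies in $\la z\ra\times\la\nu\ra\times C_\infty$. So
$\la z,\nu,[1]\ra\subset\GG$ is an abelian group of rank two that meets
$\BB(B_m)$ in $\la z\ra$. It contains $r^h$ and $r^d$, and hence $r$. By
the formulas for $z$ it is generated by $r$ and $[1]$, and so it is free
on them. Thus $C_\GG(g)$ is the quotient of
$\BB(B_m)\times\la r\ra\times C_\infty$ by the displayed formula for
$z$. Dividing by $g=r^s$ gives the last two rows.
\end{Proof}

\section{The algebras $R_0$ and $R_1$}

The algebra $R_1$ does not belong to the families (I)--(III), so Theorem
\ref{descent} does not apply to it. In this section we compare it with
$R_0$.

\begin{Lemma}\label{pic}
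Restriction to $e_1R_\eps e_1=\kk[\beta]/(\beta^4)$ identifies
$\Pic_0(R_\eps)$ with the group of automorphisms of
$\kk[\beta]/(\beta^4)$ that preserve the line
$\kk(\beta^2+\eps\beta^3)$.
\end{Lemma}
\begin{Proof}
Let $\psi$ fix the idempotents. Conjugations by units of
$\bigoplus e_xR_\eps e_x$ do not change its restriction, and they allow
us to assume that $\psi(\alpha_x)=\alpha_x$ for $x<m$. We have
$\psi(\alpha_m)=(p+q\beta)\alpha_m$. Since
$\alpha_1\alpha_m=0\ne\alpha_1\beta\alpha_m$, we get $q=0$. The
relations then amount to
$\psi(\beta^2+\eps\beta^3)=p(\beta^2+\eps\beta^3)$.
\end{Proof}

For $\beta\mapsto a\beta+b\beta^2+c\beta^3$ the condition reads
$2b=\eps a(1-a)$. So $\Pic_0(R_0)=\kk^*\ltimes\kk$ if $\charr\kk\ne2$.

For the rest of this section $\charr\kk=2$. The automorphisms
$$\psi_{b,c}:\beta\mapsto\beta+b\beta^2+c\beta^3,\quad\alpha_x\mapsto\alpha_x$$
form a group $(\kk^2,+)$. We have $\Pic_0(R_0)=\kk^*\ltimes\kk^2$ and
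$\Pic_0(R_1)=\kk^2$. By Lemma \ref{rigid}, $\Pic_0(R_1)$ is normal in
$\TP(R_1)$.

\begin{Lemma}\label{recog}
Let $E$ be a representation-finite symmetric algebra with the Cartan
matrix of $R_0$. Suppose that the minimal left approximation of $P_x$ by
the other indecomposable projective modules is $P_2\oplus P_2$ for
$x=1$, and is $P_{x+1}$ for $x>1$, where $P_{m+1}=P_1$. Then $E$ is
isomorphic to $R_0$ or $R_1$, compatibly with the numbering of vertices.
The algebras $R_0$ and $R_1$ satisfy these assumptions.
\end{Lemma}
\begin{Proof}
The last assertion is immediate from \eqref{rel}. By assumption, the
arrows of $E$ between different vertices form a cycle
$\alpha_1,\dots,\alpha_m$. For $x>1$ the radical of $e_xEe_x$ is the
socle of $P_x$, so there is no loop at $x$. There is a loop $\beta$ at
1, since otherwise $\alpha_1$ alone would be an approximation. Thus
$e_1Ee_1=\kk[\beta]/(\beta^4)$.

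Put $u=\alpha_m\cdots\alpha_1$, and let ${\rm tr}$ be a symmetrizing
form. It pairs the two-dimensional spaces $e_2Ee_1=\alpha_1\kk[\beta]$
and $e_1Ee_2=\kk[\beta]\alpha_m\cdots\alpha_2$ perfectly. So the form
$(p,q)\mapsto{\rm tr}(puq)$ on $e_1Ee_1$ has rank two, which means that
$u$ is $\beta^2$ times a unit. Then ${\rm tr}(\beta u)\ne0$, and so
$\alpha_1\beta\alpha_m\ne0$. This element spans the one-dimensional
space $e_2({\rm rad\,}E)e_m$. Replacing $\alpha_1$ by
$\alpha_1(1-c\beta)$ for a suitable $c$, we achieve
$\alpha_1\alpha_m=0$. After rescaling $\beta$ and $\alpha_m$ we have
$u=\beta^2+\eps\beta^3$ with $\eps\in\{0,1\}$. The cycles
$\alpha_{x-1}\cdots\alpha_1\beta\alpha_m\cdots\alpha_x$ lie in the
socle, so the remaining relations \eqref{rel} hold. Thus $E$ is a
quotient of $R_\eps$ of the same dimension.
\end{Proof}

Tilting complexes are now basic and have numbered summands
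$T=T_1\oplus\dots\oplus T_m$. We write $T\ge T'$ if $\Hom(T,T'[i])=0$
for $i>0$. This is a partial order when the numbering is ignored. For
$I\subset\{1,\dots,m\}$, the mutation $\mu_IT$ replaces each $T_x$,
$x\in I$, by the cone of its minimal left approximation by the $T_y$,
$y\notin I$. We use three facts about representation-finite symmetric
algebras.

\begin{itemize}
\item[(a)] The complex $\mu_IT$ is tilting, $T>\mu_IT$ for
$I\neq\varnothing$, and each $\mu_x$ is a bijection. If $T>T'$, then
$\mu_xT\ge T'$ for some $x$ \cite[Section 2]{AI}.
\item[(b)] All intervals of the order are finite, and the operations
$\mu_x^{\pm1}$ together with renumberings act transitively on tilting
complexes (\cite{Aih}, \cite[Theorem 2.4]{AM}).
\item[(c)] If $T\ge T'$, then $\mu_IT\ge T'$ if and only if
$\mu_xT\ge T'$ for all $x\in I$.
\end{itemize}

To see (c), we may assume that $T$ is the algebra itself. Then
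$\mu_IT\ge T'$ means that every map $P_x\to H^0T'$, $x\in I$, factors
through the approximation. This holds exactly when the top of $H^0T'$
contains no simple module indexed by $I$.

Let $R$ be the $\kk[\eps]$-algebra defined by \eqref{rel}, with $\eps$ a
variable. Grade it by $\deg\beta=1$, $\deg\alpha_m=2$, $\deg\eps=-1$ and
$\deg\alpha_x=0$ for $x<m$. It is a finitely generated graded
$\kk[\eps]$-module whose fibres $R_0$ and $R_1$ have equal dimension. So
it is free.

Let $X$ be an indecomposable summand of a tilting complex over $R_0$. By
Lemma \ref{rigid} it has a grading, which is unique up to shift. We lift
$X$ to $R$ order by order in $\eps$, as in \cite{Ric2}. The obstructions
to existence and uniqueness lie in $\Hom(X,X[2])=0$ and
$\Hom(X,X[1])=0$. The process stops because the degrees in $R_0$ are
bounded. So $X$ has a graded lift $\widehat X\in\Kb R$, unique up to
isomorphism. Put $\spec X=\widehat X/(\eps-1)\widehat X\in\Kb R_1$, and
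extend $\spec$ to direct sums.

The complex $\Hom^\bullet_R(\widehat X,\widehat Y)$ consists of graded
free $\kk[\eps]$-modules. It is homotopy equivalent to a complex with
terms $\Hom(X,Y[i])\ot\kk[\eps]$. Hence
\begin{equation}\label{semi}
\Hom(X,Y[i])=0\ \Longrightarrow\ \Hom(\widehat X,\widehat Y[i])=0=\Hom(\spec X,\spec Y[i]).
\end{equation}
If $X$ and $Y$ are summands of one tilting complex, then
$\Hom_R(\widehat X,\widehat Y)$ is free with fibres $\Hom(X,Y)$ and
$\Hom(\spec X,\spec Y)$.

We have $\End(X)=\kk[y]/(y^l)$ with $y$ homogeneous. Since $\nu=g^3$,
Serre duality puts the socle in degree 3, so $(l-1)\deg y=3$. Then
$\End_R(\widehat X)$ has no elements of degree $>3$, and a homogeneous
lift of $y$ gives
\begin{equation}\label{local}
\End_R(\widehat X)=\kk[\eps][y]/(y^l).
\end{equation}
In particular, $\spec X$ is indecomposable.

\begin{prop}\label{bij}
The map $\spec$ is a bijection from the tilting complexes over $R_0$ to
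those over $R_1$. It preserves mutations, the terms of the corresponding
approximations, and the Cartan matrices of endomorphism algebras.
\end{prop}
\begin{Proof}
Let $T$ be tilting. The complexes $\spec T_x$ are indecomposable. They
are pairwise nonisomorphic, since they have the same classes in $K_0$ as
the $T_x$. A triangle $T_x\to M\to T_x^*\to$ defining $\mu_IT$ can be
chosen graded. Lift its first map to $R$. The cone is a lift of $T_x^*$,
so we obtain a triangle
$$\spec T_x\to\spec M\to\spec T_x^*\to.$$
By \eqref{semi}, $\Hom(\spec T_x^*,\spec T_y[1])=0$ for $y\notin I$, so
its first map is an approximation. It is minimal, since $\spec T_x^*$ is
indecomposable and is not one of these $\spec T_y$. Thus $\spec$
commutes with mutations. As $\spec R_0=R_1$, fact (b) shows that all
$\spec T$ are tilting and that $\spec$ is surjective. By \eqref{semi},
$\spec$ preserves the order. The assertion on Cartan matrices was proved
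above.

For injectivity we show that $\spec T\ge\spec T'$ implies $T\ge T'$.
Choose $U$ with $U\ge T$ and $U\ge T'$, for instance a shift of $R_0$.
We argue by induction on the size of the interval between $T'$ and $U$,
for all $T$ at once. We may assume that $U>T$. Choose $x$ with
$\mu_xU\ge T$. Then
$$\mu_x\spec U\ge\spec T\ge\spec T'.$$
This forces $U>T'$, so we can choose $y$ with $\mu_yU\ge T'$. Put
$V=\mu_{\{x,y\}}U$. By (c) we have $\mu_xU\ge V$ and $\mu_yU\ge V$, and
by (c) over $R_1$ we have $\spec V\ge\spec T'$. The induction hypothesis
for the upper bound $\mu_yU$ gives $V\ge T'$. Hence $\mu_xU\ge T'$. The
induction hypothesis for the upper bound $\mu_xU$ now gives $T\ge T'$.
\end{Proof}

\begin{theorem}\label{nonst}
$\TP(R_1)/\Pic_0(R_1)\cong\TP(R_0)/\Pic_0(R_0)$.
\end{theorem}
\begin{Proof}
By Lemma \ref{rigid}, $\TP(R_\eps)/\Pic_0(R_\eps)$ acts on the tilting
complexes over $R_\eps$. The action is faithful and commutes with
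mutations and renumberings. By (b), a permutation commuting with these
operations is determined by the image of $R_\eps$. So this group
consists of all such permutations that send $R_\eps$ to a complex $T$
with $\End(T)\cong R_\eps$, compatibly with the numbering.

By Proposition \ref{bij}, $\End(T)$ satisfies the assumptions of Lemma
\ref{recog} if and only if $\End(\spec T)$ does. Since $R_0$ and $R_1$
are not derived equivalent, $\End(T)\cong R_0$ if and only if
$\End(\spec T)\cong R_1$, in both cases with the numbering. So $\spec$
identifies the two permutation groups.
\end{Proof}

\begin{Lemma}\label{diag}
Let $\eps\in\{0,1\}$ and $F\in\TP(R_\eps)$. Conjugation by $F$ acts on
the group $\{\psi_{b,c}\}$ by a diagonal matrix in the coordinates
$(b,\,c-\eps b)$.
\end{Lemma}
\begin{Proof}
This group is normal, being $\Pic_0(R_1)$ or the commutator subgroup of
$\Pic_0(R_0)$. We have $FP_1=X$ or $FP_1=\spec X$, where $X$ is as in
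\eqref{local} with $l=4$ and $\deg y=1$. By Lemma \ref{pic},
$F^{-1}\psi_{b,c}F$ is determined by the automorphism of $\End(FP_1)$
that comes from an isomorphism between $FP_1$ and its twist by
$\psi_{b,c}$.

Regard $b$ and $c$ as variables of degrees $-1$ and $-2$. Then
$\psi_{b,c}$ is a graded automorphism of $R[b,c]$. The complex
$\widehat X[b,c]$ and its twist are two lifts of $\widehat X$. Since
$\Hom(\widehat X,\widehat X[1])=0$, they are isomorphic by a graded map
that is the identity modulo $(b,c)$. The resulting automorphism of
$\kk[\eps,b,c][y]/(y^4)$ is graded and is the identity modulo $(b,c)$.
So it has the form
$$y\mapsto y+\lambda by^2+(\mu c+\xi b^2+\xi'\eps b)y^3$$
with $\lambda,\mu,\xi,\xi'\in\kk$. Now specialize the variables. Passing
from the generator $y$ to $\beta$ only rescales the two coefficients. So
conjugation has the form $(b,c)\mapsto(\lambda b,\mu c+f(b))$, with new
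constants $\lambda,\mu$ and some function $f$.

The group $\TP(R_\eps)$ acts on the Hochschild homology group
$R_\eps/[R_\eps,R_\eps]$. This space is spanned by the $e_x$, $\beta$
and $\beta^3$. In it $\beta^2+\eps\beta^3=0$, and $\beta^3\ne0$ because
$R_\eps$ is symmetric. So $\psi_{b,c}$ acts trivially exactly when
$c=\eps b$. Conjugation must preserve this line, which gives
$f(b)=\eps(\lambda-\mu)b$. Hence $c-\eps b$ is multiplied by $\mu$.
\end{Proof}

\section{Application: the derived Picard group of a representation-finite self-injective algebra}

The characteristic of $\kk$ is again arbitrary. We can now state the
main result.

\begin{theorem}\label{main}
Let $A$ be a connected non-simple representation-finite self-injective
algebra over an algebraically closed field $\kk$. Then
$$\TP(A)\cong\sP\times\Gamma,$$
where $\Gamma$ is the group attached to the type of $A$ in Theorem
\ref{table}, and $\sP$ is the following group.\\
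$1)$ For the type $(A_{dm},s/d,1)$ with $d\ge2$, $\gcd(s,d)=1$, it is
$\Aut\big(\kk[u]/(u^{\lceil d/s\rceil+1})\big)$.\\
$2)$ For the type $(D_{3m},2/3,1)$ it is the affine group
$\kk^*\ltimes\kk$.\\
$3)$ For the type $(D_{3m},1/3,1)$ it is the group of automorphisms of
$\kk[u]/(u^4)$ that preserve the line $\kk(u^2+\eps u^3)$, where
$\eps=0$ if $A$ is standard and $\eps=1$ otherwise.\\
$4)$ For all other types it is $\kk^*$.
\end{theorem}

By Theorem \ref{class} we may assume that $A$ belongs to (I)--(III) or
equals $R_1$. We first check that $\Pic_0(A)$ is the group $\sP$ of the
theorem. Case 1) is \cite[Proposition 1 and Corollary 1]{VZ2}, and case
3) is Lemma \ref{pic}. In case 4) no nonzero path of length $>1$ is
parallel to an arrow, so $\sU=1$. In case 2) the group $\sU$ consists of
the maps that add $c_0\beta^3$ and $c_1\beta^3$ to the two arrows
$\beta$. Such a map is inner exactly when $c_0+c_1=0$, and $\kk^*$ acts
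on the quotient with weight one. From now on $\sP=\Pic_0(A)$.

By Theorems \ref{descent}, \ref{table} and \ref{nonst}, $\sP$ is normal
and $\TP(A)/\sP\cong\Gamma$. So it remains to construct a homomorphism
$\TP(A)\to\sP$ that is the identity on $\sP$.

A two-sided tilting complex defines an object of the stable category of
bimodules, which induces a stable equivalence of Morita type
\cite{Ric1,RZ}. Let $\sS$ be the resulting quotient group of $\TP(A)$.
The group $\Pic(A)$ embeds in $\sS$, since invertible bimodules are
indecomposable and not projective. The element $\tau=\nu[-2]$ is central
and acts as the Auslander--Reiten translation. By Linckelmann's theorem
\cite[Theorem 2.1]{Lin}, an element of $\sS$ that sends simple modules
to simple modules lies in $\Pic(A)$.

\begin{Lemma}\label{stable}
The group $\sS/\sP\la\tau\ra$ is a subquotient of $\Aut\Delta$. It is
cyclic unless the type is $(D_4,s,1)$.
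\end{Lemma}
\begin{Proof}
The group $\sS$ acts on the stable Auslander--Reiten quiver
$\ZZ\Delta/\Pi$. By Linckelmann's theorem the kernel of this action lies
in $\sP$. Automorphisms of this translation quiver lift to automorphisms
of its universal cover $\ZZ\Delta$ that normalize $\Pi$ \cite{Rie}, and
$\Aut(\ZZ\Delta)/\la\tau\ra=\Aut\Delta$. The last group is cyclic for
$\Delta\ne D_4$. For $D_4$ with $t>1$, the normalizer of $\Pi$ maps into
the centralizer of a nontrivial element of $S_3$, which is cyclic.
\end{Proof}

\begin{Lemma}\label{inner}
In the cases $2)$ and $3)$ every $F\in\TP(A)$ acts on $\sP$ by an inner
automorphism of $\sP$.
\end{Lemma}
\begin{Proof}
If $A$ is standard, then by Theorem \ref{descent} we may assume that
$F\in\Im\Psi$. So $F$ commutes with $\kk^*$, and it is enough to compare
its action on the commutator subgroup of $\sP$ with that of $\kk^*$.

Suppose that $\sP=\kk^*\ltimes\kk$. The weight of the action is one or
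two, so every nonzero scalar multiplication of $\kk$ is conjugation by
an element of $\kk^*$. The action of $F$ on $\kk$ is additive and
commutes with these multiplications. Hence it is one of them.

There remain $R_0$ and $R_1$ in characteristic 2. By Lemma \ref{diag},
$F$ acts on $\kk^2$ by a matrix ${\rm diag}(\lambda,\mu)$. By Lemma
\ref{stable} the action of $F^2$ on $\sP$ is inner. For $R_1$ this means
$\lambda^2=\mu^2=1$, so $F$ acts trivially. For $R_0$ the inner
automorphisms act by the matrices ${\rm diag}(a,a^2)$. So
$\mu^2=\lambda^4$, whence $\mu=\lambda^2$, as required.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
Consider case 4). By Theorem \ref{descent}, $\sP=\kk^*$ is central. If
the type is not $(D_4,s,1)$, then $\sS$ is cyclic modulo the central
subgroup $\kk^*\la\tau\ra$, and hence abelian. The divisible group
$\kk^*$ is then a direct factor of $\sS$, which gives the required
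homomorphism. For the type $(D_4,s,1)$ the group $S_3\subset N$ embeds
in $\Pic(A)$. It has trivial centre, so it meets $\kk^*\la\tau\ra$
trivially. By Lemma \ref{stable}, $\sS=\kk^*\la\tau\ra\times S_3$, and
we conclude in the same way.

Consider case 1), and let $\rho$ be the rotation of the cyclic quiver.
Then $\Pic(A)=\sP\times\la\rho\ra$ \cite[Proposition 1]{VZ2}. The simple
modules and their syzygies form the two boundary $\tau$-orbits of the
stable quiver. These orbits are distinct because $dm\ge2$. So $\Pic(A)$
has index two in $\sS$, and the other coset contains the shift. The
second syzygy of the bimodule $A$ is $A$ twisted by a power of $\rho$
\cite{EH}. Hence $[2]\in\la\rho\ra$ in $\sS$, and
$\sS=\sP\times\la\rho,[1]\ra$.

In case 2) the group $\sP$ has trivial centre. By Lemma \ref{inner},
$\TP(A)$ is the direct product of $\sP$ and its centralizer.

In case 3), Lemmas \ref{stable} and \ref{inner} give $\xi\in\sS$ that
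centralizes $\sP$ and satisfies $\sS=\sP\la\tau,\xi\ra$. The subgroup
$\Xi=\la\tau,\xi\ra$ is central in $\sS$. The abelianization of
$\BB(B_m)$ is $\ZZ^2$, and $\ww$ maps to $(m,m(m-1))$. So the
abelianization of $\Gamma$ is the quotient of $\ZZ^3$ by the primitive
vector $(m,m(m-1),1-2m)$, and it is free abelian. Therefore the
homomorphism $\Gamma\to\sS/\sP=\Xi/(\Xi\cap\sP)$ lifts to a homomorphism
$\ell:\Gamma\to\Xi$. Send $F\in\TP(A)$ to the product of its image in
$\sS$ with $\ell(F\sP)^{-1}$. This is a homomorphism onto $\sP$ that is
the identity on $\sP$.
\end{Proof}

For integer frequency the proof also gives explicit generators.

\begin{coro}
Let $A=\Lambda/\la\nu^s\phi\ra$. For a $\phi$-orbit $O$ of vertices of
$\Delta$, let $e_x$ run over the primitive idempotents of $A$ whose
colour lies in $O$, and let $\sigma_O$ be the cone of the multiplication
$\bigoplus_xAe_x\ot e_xA\to A$. Then $\TP(A)$ is generated by the
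$\sigma_O$, the shift and $\Pic(A)$.
\end{coro}
\begin{Proof}
No two vertices of $O$ are adjacent, so
$\Phi(\sigma_O)=\prod_{i\in O}\sigma_i$. By the proof of Theorem
\ref{table}, $C_\GG(g)$ is generated by these products, the shift and
$C_N(g)$. The elements of $C_N(g)$ induce automorphisms of $A$, so the
assertion follows from Theorem \ref{descent}.
\end{Proof}

\end{document}
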